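# Surface gap solitons without an energy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dohnal, Plum and Reichel proved that the nonlinear Schrödinger equation at an interface of two periodic media has a ground state if the linear operator is positive and a strict energy inequality holds. We extend their theorem to all spectral gaps for focusing nonlinearities. We then obtain infinitely many bound states with no energy inequality, for an open dense set of media in every dimension and every gap. In one dimension, below the spectrum, we determine exactly which focusing interfaces have bound states. The key is a rigidity theorem: a one-dimensional focusing periodic medium has finitely many ground states modulo translations, unless a change of variables makes its coefficients constant.

## 1. Introduction

### 1.1 Setting

Let $n\ge1$, $q=p+1\in(2,2^*)$ and $\eta=\frac12-\frac1q$. Let $V_1,V_2,\Gamma_1,\Gamma_2$ be bounded real functions with $\operatorname{ess\,sup}\Gamma_i>0$. They are periodic with respect to a rectangular lattice $\mathcal Z$, with $\mathcal Z=\mathbb Z$ if $n=1$. Put $(V,\Gamma)=(V_1,\Gamma_1)$ for $x_1>0$ and $(V,\Gamma)=(V_2,\Gamma_2)$ for $x_1<0$. We study
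$$Lu:=-\Delta u+Vu=\Gamma|u|^{p-1}u,\qquad u\in H^1(\mathbb R^n),\tag{1}$$
with energy $J[u]=\frac12\langle Lu,u\rangle-\frac1q\int\Gamma|u|^q$. We assume one of the following:

- **(P)** $\min\sigma(L)>0$.
- **(G)** $0\notin\sigma(L)$ and $\Gamma\ge0$.

A *bound state* is a nontrivial solution of (1). A *ground state* has least energy among bound states. Let $E^-$ be the negative spectral subspace of $L$, and put
$$\mathcal N=\{u\ne0:\ J'[u]=0\text{ on }\mathbb Ru+E^-\},\qquad c=\inf_{\mathcal N}J.$$
Under (P), $\mathcal N$ is the Nehari manifold. A minimizer of $J$ on $\mathcal N$ is a *strong ground state*. We write $c_i$ for the corresponding level of the periodic medium $(V_i,\Gamma_i)$.

### 1.2 Previous results

Pankov [11] constructed ground states of periodic media in all gaps. For the interface, the main theorem of Dohnal, Plum and Reichel [8, Theorem 2] states:

> Under (P), if $c<\min\{c_1,c_2\}$, then (1) has a strong ground state.

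For $n=1$ they give an integral criterion for this inequality [8, Theorem 7], which is verified for examples in [7]. They also show that no strong ground state exists if the media differ, $V_1\le V_2$ and $\Gamma_1\ge\Gamma_2$ [8, Theorem 3]. They leave open whether bound states or ground states exist in the absence of strong ground states.

A separate line of work gives infinitely many solutions under a nondegeneracy *hypothesis*. Séré [13] and Coti Zelati and Rabinowitz [6] treat periodic problems. In [6] one assumes that there are finitely many solutions, modulo translations, with energy below $c+\varepsilon$. Abenda, Caldiroli and Montecchiari [1] treat ODE systems with periodic limits at $\pm\infty$, assuming that the stable and unstable manifolds of one limit have countable intersection. For a positive linear part, generic multiplicity is known in classes of non-periodic coefficients [3]. I know of no earlier characterization of the periodic media that satisfy the hypothesis of [6].

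### 1.3 Results

Call a periodic medium **pinned** if its set of ground states, with the $H^1$ topology, has a nonempty compact open subset. This holds if there are finitely many ground states modulo $\mathcal Z$.

**Theorem 1.** Assume (P) or (G). Then $0<c\le\min\{c_1,c_2\}$, and the following hold.

(a) If $c<\min\{c_1,c_2\}$, then (1) has a strong ground state.

(b) If medium $i$ is pinned, then (1) has infinitely many bound states, whatever the other medium is. More precisely, there are bound states $u_k$ and points $y_k\in\mathcal Z$ with $|(y_k)_1|\to\infty$ such that $u_k(\cdot+y_k)$ converges in $H^1$ to a ground state of medium $i$. We have $J[u_k]\to c_i$, and under (P) the $u_k$ are positive.

(c) If medium $i$ is pinned and $c_i=\min\{c_1,c_2\}$, then $c$ is the infimum of the energies of bound states. In particular, every ground state is strong.

Part (a) contains the main theorem of [8]. Part (b) is a version, valid in all gaps, of the principle behind [1]. Our principal contribution is to verify its hypothesis.

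Call a periodic medium on $\mathbb R$ **reducible** if
$$\Gamma=\rho^{-(p+3)},\qquad V=\rho''/\rho+m\rho^{-4}\tag{2}$$
for a constant $m>0$ and a positive periodic $\rho\in W^{2,\infty}$. In that case the known substitution $u=\rho\,U(\xi)$, $\xi=\int_0^x\rho^{-2}$ (see [4]) turns (1) into
$$-U''+mU=|U|^{p-1}U.\tag{3}$$
The Bloch modes of a reducible medium are $\rho e^{\pm\sqrt m\,\xi}$, so $V$ determines $\Gamma$ up to a constant factor. In particular, a medium in which exactly one of $V,\Gamma$ is constant is not reducible.

**Theorem 2 (rigidity).** Let $n=1$. Let $V,\Gamma$ be bounded and $1$-periodic, with $\min\sigma(L)>0$ and $0\le\Gamma\not\equiv0$. There are infinitely many ground states modulo integer translations if and only if the medium is reducible.

This settles the existence problem for one-dimensional focusing interfaces below the spectrum.

**Theorem 3.** Consider the interface problem with $n=1$, (P) and $\Gamma\ge0$.

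(a) If at least one medium is not reducible, there are infinitely many positive bound states.

(b) If both are reducible, with data $\rho_i,m_i$, put
$$F_i(\omega)=\rho_i(0)^{p+3}\Big[m_i\rho_i(0)^{-4}-\big(\omega-\rho_i'(0)/\rho_i(0)\big)^2\Big].$$
Then the bound states, up to sign, correspond bijectively to the real numbers $\omega$ with $F_1(\omega)=F_2(\omega)>0$.

For example, (a) applies when $V_1=V_2$ is nonconstant and $\Gamma_1\ne\Gamma_2$ are arbitrary positive constants. The hypothesis of [8, Theorem 2] always fails in this case.

**Theorem 4 (all dimensions and gaps).** Fix a bounded periodic $V$ with $0\notin\sigma(L)$. Let $\mathcal X$ be $L^\infty(\mathbb R^n/\mathcal Z)$ or $C(\mathbb R^n/\mathcal Z)$, and let $\mathcal U=\{\Gamma\in\mathcal X:\operatorname{ess\,inf}\Gamma>0\}$. If $\min\sigma(L)>0$, one may instead take $\mathcal U=\{\Gamma\in\mathcal X:\operatorname{ess\,sup}\Gamma>0\}$.

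For $\Gamma$ in a residual subset of $\mathcal U$, the ground state of the periodic medium $(V,\Gamma)$ is unique up to sign and lattice translations. For $\Gamma$ in an open dense subset of $\mathcal U$, the medium is pinned, so Theorem 1(b) applies.

We also give a linear test for the hypothesis of Theorem 1(a) that works in every gap.

**Proposition 5.** Let $n=1$ and assume (G). Let $G,G_1$ be the Green functions of $L$ and of $L_1=-d^2/dx^2+V_1$. If $G(x,x)>G_1(x,x)$ for some $x\ge0$, then $c<c_1$.

**Scope.** The solutions in Theorem 1(b) are centred far from the interface. By [8, Theorem 3], they cannot in general be strong ground states. For $n\ge2$, in finite gaps, or for sign-changing $\Gamma$, we prove pinning only generically.

## 2. Proof of Theorem 1

In this section a *medium* is any bounded pair $(V,\Gamma)$ with $\operatorname{ess\,sup}\Gamma>0$ that satisfies (P) or (G). We treat both cases together. Under (G) we use the dual variational method, as in [2].

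- Under (P), put $s=2$, $\nu=q/2$, $Rv=L^{-1/2}v$ and $B(v)=\int\Gamma|Rv|^q$.
- Under (G), put $s=q/p$, $\nu=2/s$, $Q=\Gamma^{1/q}$, $Rv=L^{-1}(Qv)$ and $B(v)=\int Qv\,Rv$.

In both cases $R:L^s\to H^1$ is bounded, $\nu>1$, and $B(tv)=|t|^{s\nu}B(v)$. Let $S$ be the unit sphere of $L^s$, and let $\Lambda=\sup_SB$.

**Lemma 6.** We have $\Lambda>0$ and $c=\eta\Lambda^{-1/(\nu-1)}$. The critical points $v$ of $B|_S$ with $\mu=B(v)>0$ correspond homeomorphically to bound states, through
$$u=\mu^{-1/(p-1)}Rv\ \text{ under (P)},\qquad u=\mu^{-p/(p-1)}Rv\ \text{ under (G)}.$$
Here $J[u]=\eta\mu^{-1/(\nu-1)}$, and maximizers correspond to strong ground states.

*Proof.* Under (P), $R$ identifies $S$ with $\{\langle Lu,u\rangle=1\}$, and $\Lambda>0$ because $H^1$ is dense in $L^q$. The rest is the usual rescaling of a Lagrange multiplier.

Assume (G). The Lagrange equation is $QRv=\mu|v|^{s-2}v$. Substitution gives the stated correspondence, with inverse $v=|Qu|^{p-1}Qu/\|Qu\|_q^p$.

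The resolvent identity gives
$$\langle L^{-1}f,f\rangle\ge\|f\|_{H^{-1}}^2-C\|f\|_{H^{-1}}\|f\|_{H^{-2}}.$$
Take a bounded set $A$ of positive measure on which $Q$ is bounded away from $0$. An $H^{-1}$-orthonormal sequence in $L^2(A)$ tends to $0$ in $H^{-2}$ by Rellich's theorem. Hence $\Lambda>0$.

For $u\in\mathcal N$, put $f=\Gamma|u|^{p-1}u$ and $g=f-Lu$. Then $g$ annihilates $u$ and $E^-$. So $\langle L^{-1}g,g\rangle>0$ unless $g=0$, and
$$\|Qu\|_q^q+\langle L^{-1}g,g\rangle=\langle L^{-1}f,f\rangle\le\Lambda\|Qu\|_q^{2p}.$$
If $Qu=0$, this gives $Lu=0$, which is impossible. Thus $J[u]=\eta\|Qu\|_q^q\ge\eta\Lambda^{-1/(\nu-1)}$, with equality only for bound states.

Conversely, let $v\in S$ with $B(v)>0$. For $t\in\mathbb R$ and $h\in E^-$, Young's inequality $\frac1q\|Qu\|_q^q\ge t\int Quv-|t|^s/s$ gives
$$J[tRv+h]\le\tfrac12\langle Lh,h\rangle-\tfrac12t^2B(v)+|t|^s/s\le\eta B(v)^{-1/(\nu-1)}.$$
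On the space $\mathbb R\,Rv+E^-$, the functional $J$ is weakly upper semicontinuous and tends to $-\infty$ at infinity. Its maximum is positive because $Rv\notin E^-$. A maximum point lies in $\mathcal N$, which proves the formula for $c$. ∎

**Lemma 7.** Let $(V^{(k)},\Gamma^{(k)})$ be translates of a medium. Suppose that on each ball they coincide, for large $k$, with a pair $(\hat V,\hat\Gamma)$ such that $\operatorname{ess\,sup}\hat\Gamma>0$. Then this pair is a medium of the same type. For every $v$ we have $R^{(k)}v\to\hat Rv$ in $H^1$ and $B^{(k)}(v)\to\hat B(v)$. In particular $\hat\Lambda\le\Lambda$.

If $v_k\in S$ and $v_k\rightharpoonup v$, then $R^{(k)}v_k\rightharpoonup\hat Rv$ and
$$\limsup B^{(k)}(v_k)\le\hat B(v)+\Lambda(1-\|v\|_s^s)^\nu.\tag{4}$$

*Proof.* The inequalities $\|L^{(k)}\chi\|_2\ge\delta\|\chi\|_2$ and, under (P), $\langle L^{(k)}\chi,\chi\rangle\ge\delta\|\chi\|_2^2$ pass to $\hat L$ for $\chi\in C_c^\infty$. By the resolvent identity and dominated convergence, the inverses converge strongly as maps $H^{-1}\to H^1$.

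This gives $R^{(k)}v\to\hat Rv$ under (G). Under (P), the square roots of the inverses converge strongly in $L^2$. The identity $\|\nabla R^{(k)}v\|_2^2=\|v\|_2^2-\int V^{(k)}(R^{(k)}v)^2$ then gives convergence in $H^1$.

Put $e_k=v_k-v$. By duality $R^{(k)}e_k\rightharpoonup0$. The Brezis–Lieb lemma under (P), or bilinearity under (G), yields
$$B^{(k)}(v_k)=\hat B(v)+B^{(k)}(e_k)+o(1).$$
Under (P), $\|e_k\|_2^2\to1-\|v\|_2^2$, and (4) follows.

Under (G), Rellich's theorem gives $Q^{(k)}e_k1_D\to0$ in $H^{-1}$ for each ball $D$. Hence $B^{(k)}(e_k)\le\Lambda\|e_k1_{D^c}\|_s^2+o(1)$. Moreover
$$\limsup\|e_k1_{D^c}\|_s\le(1-\|v1_D\|_s^s)^{1/s}+\|v1_{D^c}\|_s.$$
Let $D$ exhaust $\mathbb R^n$. ∎

**Proof of Theorem 1(a).** Lemma 7 gives $\Lambda\ge\Lambda_i$, that is, $c\le c_i$.

Let $v_k\in S$ be a maximizing sequence. Then $Rv_k$ is bounded in $H^1$ and does not tend to $0$ in $L^q$. By Lions' lemma [9], along a subsequence there are $y_k\in\mathcal Z$ such that $(Rv_k)(\cdot+y_k)$ has a nonzero weak limit. We may assume that $(y_k)_1$ is constant or tends to $\pm\infty$. The limit medium is then a translate of the interface, or one of the two periodic media.

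Along a further subsequence $v_k(\cdot+y_k)\rightharpoonup v$, and $v\ne0$ by Lemma 7. With $\tau=\|v\|_s^s$, (4) gives
$$\Lambda\le\hat\Lambda\tau^\nu+\Lambda(1-\tau)^\nu.$$
Since $\nu>1$ and $\hat\Lambda\le\Lambda$, we get $\tau=1$ and $\hat\Lambda=\Lambda$. By uniform convexity the convergence is strong. If $c<\min\{c_1,c_2\}$, the periodic limits are excluded, so $\Lambda$ is attained. ∎

Applied to a periodic medium, the same argument proves:

> **(C)** Every maximizing sequence has a subsequence that converges after lattice translations. Hence ground states exist and are strong. Every sequence of bound states with energies tending to $c$ has a subsequence that converges in $H^1$ after lattice translations.

Under (P), a sign-changing bound state has energy at least $2c$, since its positive and negative parts lie in $\mathcal N$. Nonnegative bound states are positive by Harnack's inequality.

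**Proof of Theorem 1(b), (c).** Let $i=1$. Let $\mathcal M$ be the set of maximizers of $B_1$ on $S$, and let $\mathcal C\subset\mathcal M$ be nonempty, compact and relatively open. Put
$$H(v)=\max_{a\in\mathcal C}\int|a|^{s-2}av,\qquad N=\{v\in S:H(v)\ge1-\delta\}.$$
The function $H$ is weakly sequentially continuous, and $H(v)\le\|v\|_s$. By uniform convexity, $N$ lies in any given neighbourhood of $\mathcal C$ when $\delta$ is small. Fix $\delta\in(0,1)$ so small that $N\cap\mathcal M=\mathcal C$ and
$$\Lambda(1-\tau)^\nu<\tfrac12\Lambda_1(1-\tau^\nu)\qquad\text{for }(1-\delta)^s\le\tau<1.\tag{5}$$

Translate the medium by $y_k\in\mathcal Z$ with $(y_k)_1\to+\infty$, and put $\mu_k=\sup_NB^{(k)}$. Testing with a point of $\mathcal C$ gives $\liminf\mu_k\ge\Lambda_1$.

Fix a large $k$, and let $v$ be a weak limit of a maximizing sequence in $N$. Then $H(v)\ge1-\delta$, so $\tau=\|v\|_s^s\ge(1-\delta)^s$ and $v/\|v\|_s\in N$. Inequality (4), for a constant sequence of media, gives
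$$\mu_k\le\mu_k\tau^\nu+\Lambda(1-\tau)^\nu.$$
By (5), $\tau=1$. So $\mu_k$ is attained at some $v_k\in N$.

Now let $v_k\rightharpoonup v$ along a subsequence, and put $\tau=\|v\|_s^s$. Again $\tau\ge(1-\delta)^s$, and
$$\Lambda_1\le B_1(v)+\Lambda(1-\tau)^\nu\le\Lambda_1\tau^\nu+\Lambda(1-\tau)^\nu.$$
Hence $\tau=1$, $v_k\to v$ strongly, and $v\in N\cap\mathcal M=\mathcal C$. Therefore $H(v_k)\to1$, so for large $k$ the point $v_k$ is a local maximizer of $B^{(k)}$ on $S$. Lemmas 6 and 7 give the bound states $u_k$ and their convergence.

Under (P), we may change signs so that the limit is positive. The negative part of $u_k$ then tends to $0$ in $L^q$. If it were nonzero, it would lie in $\mathcal N$ and have energy at least $c$. So $u_k>0$ for large $k$.

Part (c) follows from (a) if $c<c_i$, and from (b) if $c=c_i$. ∎

The proof of (b) uses only that $(V,\Gamma)$ agrees with a pinned medium on arbitrarily large balls. It therefore also covers curved interfaces and junctions of several materials.

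## 3. Proof of the rigidity theorem

For a reducible medium, the bound states correspond to the translates of the soliton of (3) and of its negative. They all have the same energy, since $\int\Gamma|u|^q\,dx=\int|U|^q\,d\xi$. So there is a continuum of ground states.

For the converse, we continue a family of ground states to complex values of its parameter. Complexifying a separatrix is the idea behind Ushiki's theorem for entire maps [14]. That theorem does not apply here, because complex solutions blow up. We control the blow-up through monotonicity of the phase.

### 3.1 Complex solutions

Let $\psi_\pm=e^{\mp\kappa x}P_\pm(x)$ be the Bloch solutions of $L\psi=0$, with $\kappa>0$ and $P_\pm$ positive and periodic. Normalize them by $\psi_-'\psi_+-\psi_-\psi_+'=1$. Fix $\kappa'\in(\kappa/p,\kappa)$ and put
$$\vartheta=\frac\pi{p-1},\qquad\Sigma=\{|\operatorname{Im}z|<\vartheta\},\qquad\Sigma^\pm=\{z\in\Sigma:\pm\operatorname{Im}z>0\}.$$
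With $u=e^\phi$, equation (1) becomes
$$\phi''+\phi'^2=V-\Gamma e^{(p-1)\phi}.\tag{6}$$
We allow complex $\phi\in W^{2,\infty}_{\rm loc}$. Solutions depend holomorphically on their Cauchy data.

For $z\in\mathbb C$, the ansatz $u=e^z\psi_-h$ with $h(-\infty)=1$ leads to
$$h(x)=1-e^{(p-1)z}\int_{-\infty}^x\psi_-(y)^{-2}\int_{-\infty}^y\Gamma\psi_-^qh^p\,dt\,dy.\tag{7}$$
On a half-line where $\operatorname{Re}z+\kappa x$ is below a fixed constant, the right side is a contraction of $\{|h-1|\le\frac12\}$. So (6) has a unique solution with $\phi-\log\psi_-\to z$ at $-\infty$. It is holomorphic in $z$, and on such half-lines
$$\phi_-(x,z)=z+\log\psi_-(x)+O\big(e^{(p-1)(\operatorname{Re}z+\kappa x)}\big).\tag{8}$$
The $x$- and $z$-derivatives of the remainder obey the same bound. We continue $\phi_-(\cdot,z)$ to its maximal interval. Symmetrically, at $+\infty$ we define
$$\phi_+(x,w)=w+\log\psi_+(x)+O\big(e^{(p-1)(\operatorname{Re}w-\kappa x)}\big).\tag{9}$$

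If $\operatorname{Im}z=\vartheta$, then $e^{(p-1)z}<0$. By (7), $h$ is then real, at least $1$, and nondecreasing in both $x$ and $\operatorname{Re}z$. This gives:

> **(R)** If $\operatorname{Im}z=\vartheta$, then $\operatorname{Im}\phi_-\equiv\vartheta$, and $|u|\to\infty$ at the right endpoint of the maximal interval. This endpoint is nonincreasing in $\operatorname{Re}z$ and tends to $+\infty$ as $\operatorname{Re}z\to-\infty$. The mirror statement holds for $\phi_+$ when $\operatorname{Im}w=-\vartheta$.

Call $(z,w)$ *matched* if $\phi_-(\cdot,z)$ exists on $\mathbb R$ and equals $\phi_+(\cdot,w)$. Each entry of a matched pair determines the other.

**Lemma 8.** Suppose that matched pairs $(z_j,w_j)$ converge to a matched pair $(z_0,w_0)$, with $z_j\ne z_0$. Then there is a holomorphic function $w(z)$ near $z_0$ such that every $(z,w(z))$ is matched. The map $z\mapsto\phi_-(\cdot,z)-\phi_-(\cdot,z_0)$ is holomorphic with values in $C_b^1(\mathbb R)$.

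*Proof.* By (9), $\partial_w\phi_+(X,w_0)\ne0$ for large $X$. So the equation $\phi_+(X,w)=\phi_-(X,z)$ has a unique local solution $w(z)$, which is holomorphic. The function $\phi_+'(X,w(z))-\phi_-'(X,z)$ vanishes at $z_j$ for large $j$, hence identically. The last assertion follows from (8) and (9). ∎

### 3.2 A real family of ground states

Let $u$ be a positive bound state. As in [8, Section 5], comparison with the Bloch modes of $L-\varepsilon$ gives $u\le Ce^{-\kappa'|x|}$. The constant is uniform along $H^1$-convergent sequences, since these are uniformly small at infinity. From $u=L^{-1}(\Gamma u^p)$ we obtain
$$\lim_{x\to\mp\infty}u/\psi_\mp=\int\psi_\pm\Gamma u^p>0.$$
So $u$ comes from a real matched pair $(z,w)$, which depends continuously on $u$. The translate $u(\cdot+1)$ has the pair $(z+\kappa,w-\kappa)$.

**Assume from now on that there are infinitely many ground states modulo translations.** The set $Z$ of parameters $z$ of positive ground states is $\kappa$-periodic and infinite modulo $\kappa$. So it has an accumulation point.

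Let $z_0$ be any accumulation point, and take $z_j\in Z\setminus\{z_0\}$ tending to $z_0$, with ground states $u_j$. By (C), some translates $u_j(\cdot+k_j)$ converge along a subsequence. Then $z_j+\kappa k_j$ converges, so $k_j$ is eventually constant. Thus $u_j$ converges to a ground state with parameter $z_0$.

Lemma 8 gives a $C^1$ curve of positive bound states in $H^1$, parametrized by real $z$ near $z_0$. The energy is constant along a curve of critical points, so $z_0$ is interior to $Z$. By connectedness, $Z=\mathbb R$.

The function $w(z)$ is real analytic and injective, and $w(z+\kappa)=w(z)-\kappa$. By the reflection $x\mapsto-x$, its inverse is analytic too. Hence $w'<0$ on $\mathbb R$.

Put $\chi=\partial_zu\in H^1$. It solves $L\chi=p\Gamma u^{p-1}\chi$, so its zeros are simple. The quotient $\chi/u$ tends to $1$ at $-\infty$ and to $w'(z)<0$ at $+\infty$. We claim that **$\chi$ has exactly one zero**.

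Indeed, $u$ minimizes $\langle Lu,u\rangle/(\int\Gamma|u|^q)^{2/q}$, and therefore
$$\langle Lf,f\rangle-p\int\Gamma u^{p-1}f^2\ge0\qquad\text{whenever }\int\Gamma u^pf=0.$$
Suppose that $\chi$ has zeros $x_1<x_2$. Some nontrivial combination $f$ of $\chi1_{(-\infty,x_1)}$ and $\chi1_{(x_2,\infty)}$ satisfies the constraint, and it gives equality. So $Lf-p\Gamma u^{p-1}f$ is a multiple of $\Gamma u^p$. Hence $f\in C^1$, contradicting the simplicity of the zeros.

### 3.3 Continuation to the whole strip

Write $\phi=\log r+i\theta$ and $I=r^2\theta'=\operatorname{Im}(\bar uu')$. Equation (6) gives
$$I'=-\Gamma r^q\sin((p-1)\theta),\qquad Lr=\Gamma r^p\cos((p-1)\theta)-r\theta'^2.\tag{10}$$
Call $z\in\Sigma^+$ *good* if it is matched with some $w\in\Sigma^-$ and $\theta'<0$ on $\mathbb R$. Then $\theta$ decreases from $\operatorname{Im}z$ to $\operatorname{Im}w$, and (10) implies:

- **(A)** $I(\pm\infty)=0$. The function $|I|$ is nondecreasing where $\theta\ge0$ and nonincreasing where $\theta\le0$.
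- **(B)** $r/\psi_-$ is nondecreasing where $\theta\ge\vartheta/2$, and $r/\psi_+$ is nonincreasing where $\theta\le-\vartheta/2$.

For (B), note that $Lr\le0$ on these half-lines, and integrate $(\psi_\mp r'-\psi_\mp'r)'=-\psi_\mp Lr$ from $\mp\infty$.

Conversely, a matched solution is good provided that
$$\sup|\theta|<\vartheta,\qquad\theta(-\infty)>0>\theta(+\infty),\qquad\theta\text{ has exactly one zero, which is simple}.\tag{11}$$
Indeed, integrating the first equation of (10) from each end gives $I<0$, because $\Gamma$ is nonnegative, periodic and nontrivial.

The conditions (11) are stable under small $C_b^1$ perturbations. For real $t$, Lemma 8 gives $y^{-1}\theta(\cdot,t+iy)\to\chi/u$ in $C_b^1$ as $y\downarrow0$. So $t+iy$ is good for all small $y>0$.

**Lemma 9.** Every $z\in\Sigma^+$ is good, and $w(z)$ is holomorphic on $\Sigma^+$.

*Proof.* Let good points $z_j\ne z_0$ converge to $z_0\in\Sigma^+$. We show that $z_0$ is good, and that its partner $w_0$ is a limit of a subsequence of the $w_j$. By Lemma 8 and (11), $z_0$ is then interior to the good set, and the lemma follows by connectedness.

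Let $(-\infty,b)$ be the maximal interval of $\phi_0=\phi_-(\cdot,z_0)$. For every $X<b$ we have $\phi_j-\phi_0\to0$ in $C_b^1(-\infty,X]$. So $\theta_0$ is nonincreasing and has a limit $\ell\in[-\vartheta,\vartheta)$ at $b$.

*Step 1: $r_0$ is bounded.* If $\ell<-\vartheta/2$, then (B) shows in the limit that $r_0/\psi_+$ is nonincreasing near $b$.

Otherwise $|\ell|<\vartheta$. Put $f=\operatorname{Re}(e^{-iq\ell/2}u_0)$. Then
$$f=r_0\cos(\theta_0-q\ell/2),\qquad Lf=\Gamma r_0^p\cos(p\theta_0-q\ell/2).$$
Both cosines tend to $\cos((p-1)\ell/2)>0$. So, near $b$, $f$ is comparable to $r_0$, and $\omega=f'/f$ satisfies
$$\omega'\le\|V\|_\infty-\omega^2-\gamma\Gamma f^{p-1}\tag{12}$$
for some $\gamma>0$. Thus $\omega$ is bounded above, which suffices if $b<\infty$.

If $b=\infty$, then also $\omega\ge-\|V\|_\infty^{1/2}$, since otherwise $\omega$ would reach $-\infty$ at a finite point. Integrating (12) bounds $\int_x^{x+1}\Gamma f^{p-1}$ uniformly for large $x$. Since $f'/f$ is bounded and $\int_0^1\Gamma>0$, the function $f$ is bounded.

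*Step 2: $\liminf_{x\uparrow b}|I_0(x)|=0$ and $\ell<0$.* If $b<\infty$, then $u_0$ and $u_0'$ extend continuously to $b$. Maximality forces $u_0(b)=0$, so $I_0\to0$. If $b=\infty$, then $\int|I_0|\le2\vartheta\sup r_0^2<\infty$. This proves the first claim.

If $\ell\ge0$, then $I_0$ would be negative and nonincreasing by (10), contradicting the first claim.

*Step 3: uniform decay.* Given $\varepsilon>0$, choose $X<b$ with $\theta_0(X)<\ell/2$ and $|I_0(X)|<\varepsilon$. The same inequalities hold for $\theta_j,I_j$ when $j$ is large. On $[X,\infty)$, put
$$W_j=\Gamma r_j^{p-1}1_{\{\theta_j>-\vartheta/2\}}.$$
By (10), $Lr_j\le W_jr_j$. Where $W_j\ne0$ we have $|\sin((p-1)\theta_j)|\ge\sin((p-1)|\ell|/2)>0$. Hence
$$\int_X^\infty W_j^{q/(p-1)}\le C\int_X^\infty I_j'\le C\varepsilon,$$
with $C$ independent of $j$, $X$ and $\varepsilon$. The Green function of $L$ is positive and at most $Ce^{-\kappa|x-y|}$. By the maximum principle, for $x\ge X$,
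$$r_j(x)\le r_j(X)\frac{\psi_+(x)}{\psi_+(X)}+C\int_X^\infty e^{-\kappa|x-y|}W_j(y)r_j(y)\,dy.\tag{13}$$
The number $M_j=\sup_{x\ge X}e^{\kappa'x}r_j(x)$ is finite by (9). Hölder's inequality in (13) gives
$$M_j\le C_X+C\varepsilon^{(p-1)/q}M_j.$$
Fix $\varepsilon$ small. Then $M_j$ is bounded, so $W_jr_j\le Ce^{-p\kappa'x}$. Since $p\kappa'>\kappa$, a second use of (13) gives $r_j\le Ce^{-\kappa x}$ on $[X,\infty)$.

*Step 4: passage to the limit.* By Step 3, the $r_j$ are uniformly bounded on $\mathbb R$, and $\operatorname{Re}w_j$ is bounded above. It is also bounded below, since otherwise (9) would give $r_0(X)=0$. Pass to a subsequence with $w_j\to w_0$. Then $-\vartheta\le\operatorname{Im}w_0\le\ell/2$. By (R) and continuous dependence, the uniform bound on $r_j$ excludes $\operatorname{Im}w_0=-\vartheta$. So $w_0\in\Sigma^-$.

For all large $Y$, (8)–(10) now show that $I_j(-Y)$ and $I_j(Y)$ have negative limits. By (A),
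$$|I_j|\ge\min\{|I_j(-Y)|,|I_j(Y)|\}\quad\text{on }[-Y,Y].$$
So $I_0$ is bounded away from $0$ on bounded subsets of $(-\infty,b)$. Step 2 then forces $b=\infty$. Hence $(z_0,w_0)$ is matched and $\theta_0'<0$. ∎

By complex conjugation, $w$ extends to a holomorphic map $\Sigma\to\Sigma$. By reflection in $x$, so does its inverse. Thus $w$ is an automorphism of the strip that preserves $\mathbb R$ and reverses its orientation. Consequently
$$w(z)=w_*-z\qquad\text{for some }w_*\in\mathbb R.$$

### 3.4 Boundary values

For $t\in\mathbb R$, let $(-\infty,\alpha(t))$ be the maximal interval of $\phi_-(\cdot,t+i\vartheta)$. Let $(\beta(t),\infty)$ be that of $\phi_+(\cdot,w_*-t-i\vartheta)$.

Fix $x$. By (R) and continuous dependence,
$$\lim_{y\uparrow\vartheta}\theta(x,t+iy)=\begin{cases}\vartheta&\text{if }x<\alpha(t),\\-\vartheta&\text{if }x>\beta(t).\end{cases}\tag{14}$$
The two cases therefore hold on disjoint sets of $t$. By (R), these sets are a left half-line and a right half-line, respectively. We claim that they cover almost every $t$.

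On $\Sigma^+$, the holomorphic functions $\phi(x,\cdot)$ and $\phi'(x,\cdot)$ have imaginary parts bounded above. By Fatou's theorem, both have finite vertical limits at $t+i\vartheta$ for almost every $t$. Take such a $t$, and suppose that $\alpha(t)\le x\le\beta(t)$.

Let $z_j=t+iy_j$ with $y_j\uparrow\vartheta$. Then $r_j(x)$ and $I_j(x)$ are bounded. Pass to a subsequence on which $\theta_j(x)\ge0$; the case $\theta_j(x)\le0$ is the mirror image. By (A), $|I_j|\le C$ on $(-\infty,x]$.

Given $M$, use (R) to choose $x'\in(\alpha(t)-1,\alpha(t))$ such that $r_j(x')\ge M$ for large $j$. Note that $\theta_j(x')\to\vartheta$. As long as $\theta_j\ge\vartheta/2$ in $[x',x]$, property (B) gives
$$r_j\ge M/C,\qquad|\theta_j'|=|I_j|/r_j^2\le C'/M^2,$$
with constants independent of $M$ and $j$. If $M$ is large, and then $j$ is large, $\theta_j$ cannot fall to $\vartheta/2$ on $[x',x]$. So $r_j(x)\ge M/C$. Since $M$ is arbitrary, this contradicts the boundedness of $r_j(x)$ and proves the claim.

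Thus there is $T(x)\in\mathbb R$ such that the limit (14) equals $\vartheta$ for $t<T(x)$ and $-\vartheta$ for $t>T(x)$. Put
$$U(\xi)=\Big(\cosh\frac{(p-1)\xi}2\Big)^{-2/(p-1)},\qquad\text{so that }U''=U-\tfrac q2U^p.$$
The bounded harmonic functions $\theta(x,z)$ and $\operatorname{Im}\log U(z-T(x))$ have the same boundary values almost everywhere on $\partial\Sigma^+$. They therefore coincide, and
$$u(x,z)=A(x)\,U(z-T(x)),\qquad A(x)>0.\tag{15}$$

Let $z\to\mp\infty$ along $\mathbb R$ in (15), and compare with (8) and (9). This gives $Ae^{-T}=C_1\psi_-$ and $Ae^T=C_2\psi_+$. Hence $A,T\in W^{2,\infty}_{\rm loc}$, the function $A^2=C_1C_2\psi_-\psi_+$ is periodic, and $A^2T'=-C_1C_2/2$ is a nonzero constant.

Insert (15) into (1). The terms containing $U'$ cancel, leaving
$$(A''+AT'^2-VA)\,U=\big(\tfrac q2AT'^2-\Gamma A^p\big)U^p$$
for almost every $x$ and all rational $z$. Both coefficients must vanish, so
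$$V=A''/A+T'^2,\qquad\Gamma=\tfrac q2T'^2A^{1-p}.$$
Since $T'^2$ is a positive constant multiple of $A^{-4}$, this is (2), with $\rho$ a multiple of $A$. Theorem 2 is proved. ∎

**Remark.** For a non-reducible medium as in Theorem 2, there is $\varepsilon>0$ such that every bound state with energy below $c+\varepsilon$ is a ground state. Otherwise, by (C), positive bound states with energies above $c$ would converge to a ground state. Lemma 8 would place them on a curve of constant energy $c$, a contradiction. So the finiteness hypothesis of [6] holds exactly for the non-reducible media.

## 4. Proof of Theorem 3

Part (a) follows from Theorem 2 and Theorem 1(b).

For (b), a nontrivial solution of (3) decays at a given end if and only if $U\ne0$ and $U'^2=mU^2-\frac2q|U|^q$. Put $\omega=u'(0)/u(0)$. On the half-line occupied by medium $i$, the condition becomes
$$F_i(\omega)=\tfrac2q|u(0)|^{p-1}>0.$$
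Bound states are exactly the $C^1$ gluings of two such solutions at $0$. ∎

Both behaviours left open in [8] therefore occur.

- Under the ordering hypotheses of [8, Theorem 3], with medium 1 pinned, there are infinitely many bound states but no ground state. This follows from Theorem 1(b), (c).
- For $V_1=\Gamma_1=1$ and $V_2=\Gamma_2=4$, we have $F_1=1-\omega^2$ and $F_2=1-\omega^2/4$. There is one bound state up to sign, made of half of each soliton. Its energy is $(c_1+c_2)/2=3c_1/2>c$. It is a ground state that is not strong.

## 5. Proof of Theorem 4

For a ground state $u$ and $a\ge q$, put
$$P_a[u]=\sum_{y\in\mathcal Z}|u(\cdot+y)|^a.$$

*Step 1: generically, all ground states have the same $P_q$.* We use a concavity argument of the kind employed by Mañé [10].

For the first choice of $\mathcal U$, use formulation (G) and the homeomorphic change of parameter $g=\Gamma^{-1/p}$. Put
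$$F(g)=\Lambda^{-s/2}=\min\Big\{\int g|f|^s:\ f\in L^s,\ \langle L^{-1}f,f\rangle=1\Big\}.$$
For the second choice, use formulation (P) and $g=\Gamma$. Put
$$F(g)=-\Lambda=\min\Big\{-\int g|f|^q:\ \langle Lf,f\rangle=1\Big\}.$$
In both cases $F$ is continuous and locally concave. For a continuous periodic $h$, the function
$$D_h(g)=\lim_{t\downarrow0}\frac{2F(g)-F(g+th)-F(g-th)}t\ge0$$
is upper semicontinuous, being locally a decreasing limit of continuous functions. It vanishes outside a countable subset of each line in the direction $h$. So $\{D_h=0\}$ is a dense $G_\delta$ set.

Suppose that $D_h(g)=0$. In the first case, every minimizer $f$ satisfies $F(g+th)\le F(g)+t\int h|f|^s$ for small $t$ of both signs. So $\int h|f|^s$ is the same for all minimizers. In the second case the same holds for $\int h|f|^q$.

By Lemma 6, these densities are fixed multiples of $\Gamma^s|u|^q$ and $|u|^q$, respectively, where $u$ ranges over the ground states. Letting $h$ range over a countable dense set of continuous periodic functions proves Step 1.

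*Step 2: generically, $\Gamma$ is nowhere Hölder.* Fix a rational ball and $N\in\mathbb N$. Consider the functions in $\mathcal X$ that agree almost everywhere on this ball with a function of $C^{0,1/N}$ norm at most $N$. They form a closed set with empty interior. Remove the union of these countably many sets.

*Step 3: these two properties imply uniqueness.* A ground state is bounded by subcritical elliptic regularity, so it solves a linear equation with bounded potential. For every ball $D$, interior estimates give
$$\sum_{y\in\mathcal Z}\|u(\cdot+y)\|_{C^{1,1/2}(D)}^2<\infty.$$
Hence $P_a[u]$ is $C^1$, and $E_a[u]=\sum_y(|u|^{a-2}|\nabla u|^2)(\cdot+y)$ is Hölder continuous. Equation (1) gives, in the sense of distributions,
$$\Delta P_a=aVP_a-a\Gamma P_{a+p-1}+a(a-1)E_a.$$

Suppose that two ground states satisfy $P_a[u]=P_a[\tilde u]$. Then
$$\Gamma\big(P_{a+p-1}[u]-P_{a+p-1}[\tilde u]\big)=(a-1)\big(E_a[u]-E_a[\tilde u]\big).$$
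If the bracket on the left were nonzero at some point, $\Gamma$ would be Hölder near that point. So the bracket vanishes identically. By induction, $P_a[u]=P_a[\tilde u]$ for all $a=q+j(p-1)$, $j\in\mathbb N$. Taking $a$-th roots and letting $j\to\infty$ gives
$$\max_{y\in\mathcal Z}|u(x+y)|=\max_{y\in\mathcal Z}|\tilde u(x+y)|\qquad\text{for all }x.$$
By Baire's theorem, $u(\cdot+y)=\pm\tilde u(\cdot+y')$ on an open set, for some $y,y'\in\mathcal Z$ and a fixed sign. The difference of the two sides solves a linear Schrödinger equation with bounded potential. By unique continuation [12], it vanishes identically.

*Step 4: nearby media are pinned.* Suppose that the maximizers for $\Gamma$ form a single orbit $O=\{\pm v(\cdot+y):y\in\mathcal Z\}$. Choose $\delta\in(0,1)$ so that distinct points of $O$ are more than $3\delta$ apart.

If $\Gamma_k\to\Gamma$ in $\mathcal X$, then the corresponding functionals $B_k$ converge to $B$ uniformly on $S$. By (C), for large $k$ every maximizer of $B_k$ lies within $\delta$ of $O$.

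Consider the maximizers of $B_k$ in the closed $\delta$-ball about $v$. This set is nonempty by symmetry, and relatively open by the choice of $\delta$. It is compact by (C), because a sequence in this ball cannot tend weakly to $0$. So $\Gamma$ is interior to the set of pinned coefficients. By Steps 1–3 such $\Gamma$ are dense. ∎

## 6. Proof of Proposition 5

Let $\psi_\pm$ be real Floquet solutions of $L_1\psi=0$, with $\psi_\pm(x+2)=e^{\mp2\kappa}\psi_\pm(x)$, $\kappa>0$ and $\psi_-'\psi_+-\psi_-\psi_+'=1$. Since $0\notin\sigma(L)$, the solution of $L\psi=0$ that decays at $-\infty$ is, on $[0,\infty)$, a multiple of $\psi_-+b\psi_+$ for some $b\in\mathbb R$. Thus
$$G(x,y)=G_1(x,y)+b\,\psi_+(x)\psi_+(y)\qquad(x,y\ge0).$$
The hypothesis says that $b>0$.

Let $u$ be a ground state of medium 1, with corresponding maximizer $v$. The zero solution is hyperbolic, so $u$ decays exponentially. Hence $u$ solves a linear equation whose potential differs from $V_1$ by an integrable function. After the Floquet transformation, Levinson's theorem [5, Chapter 3] gives
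$$(u,u')=a(\psi_-,\psi_-')+o(e^{\kappa x})\quad\text{as }x\to-\infty,\qquad a\ne0.$$
Integration by parts gives $\int\psi_+L_1u=a$. So $a':=\int\psi_+Q_1v\ne0$.

As in [8], we shift the ground state away from the interface. For $t\in2\mathbb N$, put $v_t=v(\cdot-t)$ and $e_t=v_t1_{\{x<0\}}$. Then $\|e_t\|_s=O(e^{-p\kappa t})$. The Lagrange equation gives
$$B_1(v_t-e_t)=\Lambda_1-2\Lambda_1\|e_t\|_s^s+B_1(e_t)=\Lambda_1+O(e^{-q\kappa t}).$$
Since $q>2$, for large $t$ we obtain
$$B(v_t-e_t)=\Lambda_1+\big(ba'^2+o(1)\big)e^{-2\kappa t}>\Lambda_1.$$
As $\|v_t-e_t\|_s\le1$, this proves $\Lambda>\Lambda_1$, that is, $c<c_1$. ∎

For $\Gamma\ge0$, Proposition 5 contains the criterion of [8, Theorem 7(a)]. Indeed, under (P) we have $1/G(0,0)=\min\{\langle Lf,f\rangle:f(0)=1\}$. Testing with $f=G_1(\cdot,0)/G_1(0,0)$ gives
$$\frac1{G(0,0)}\le\frac1{G_1(0,0)}+\int_{-\infty}^0(V_2-V_1)f^2.$$
That criterion says precisely that the last integral is negative.
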